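\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\unitization}{\mathds 1}
\newcommand{\id}{\mathrm{id}}

\title[A direct proof of the multifaced Schoenberg correspondence]{A direct proof of the Schoenberg correspondence for multifaced independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Gerhold's Schoenberg correspondence for multivariate universal products. Earlier proofs deduce the result from another Schoenberg correspondence. Here that input is replaced by one identity for words in a tensor algebra.
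\end{abstract}

\maketitle

\section{Introduction}

Schoenberg \cite{Sch38} showed that the entrywise exponentials $(e^{ta_{ij}})$ of a hermitian matrix are positive for all $t>0$ exactly when $(a_{ij})$ is conditionally positive. Results of this type are what allows one to build a noncommutative L\'evy process from its generator. Sch\"urmann \cite{Sch85} proved one for $*$-bialgebras, where the increments are tensor independent. For the other independences which come from a positive universal product \cite{BGSc02,BGSc05}, bialgebras give way to dual semigroups, and the correspondence is due to Sch\"urmann \& Vo\ss\ \cite{ScVo14}. Their proof uses Muraki's classification \cite{Mur03} and Fock space models for the five resulting independences.

Manzel \& Sch\"urmann \cite{MaSc17} introduced universal products for $d$-tuples of functionals on algebras with $m$ faces, a setting which includes bifreeness and c-freeness. They left the Schoenberg correspondence open. It was established by Gerhold \cite[Theorem~5.9]{Ger21}, whose proof is the only one we know in this generality. He passes to bialgebras by means of the Lachs functor, approximates the given convolution exponential by convolution powers of exponentials for the tensor product, and obtains positivity of the latter from Sch\"urmann's theorem.

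In this note we prove Gerhold's theorem, under the same hypotheses, without appeal to any earlier Schoenberg correspondence. The proof involves no second universal product, no theory of coalgebras or monoidal functors, and no Hilbert space. It quotes a single fact, namely that a universal product is polynomial in its arguments \cite{MaSc17}. This fact does not concern positivity, and it is already needed to define the exponential in the statement of the theorem.

Sections~\ref{sec:dual}, \ref{sec:exp} and \ref{sec:pos} each contain some definitions and one lemma. The three lemmas are put together in Theorem~\ref{thm:main}. Section~\ref{sec:reverse}, which is not needed for the proof, settles whether the implications in the theorem can be reversed.

Let us describe the idea and its sources. Like \cite{ScVo14} and \cite{Ger21}, we use Euler's formula
\[
\omega_t=t\psi+O(t^2)\quad\Longrightarrow\quad \exp_\odot(\psi)=\lim_{n\to\infty}\omega_{1/n}^{\star n},
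\]
so the task is to find states $\omega_t$ with a prescribed tangent $\psi$. In both papers, $\omega_t$ comes from another convolution exponential, whose positivity is a theorem in its own right. Our point is that on a tensor algebra one can simply write such states down:
\[
\omega_t(w)=\sum_{w=w_1\cdots w_r}t^r\,\psi(w_1)\cdots\psi(w_r).
\]
This finite sum ignores the faces, the comultiplication and the universal product. Since every dual semigroup is a quotient of a tensor algebra with a suitable comultiplication, nothing more is required.

Each ingredient has a history; what we contribute is their combination. For $m=d=1$, Euler's formula is \cite[Lemma~3.2]{ScVo14}, which builds on work of Sch\"urmann, Skeide \& Volkwardt \cite{SSV10}. Our comultiplication on the tensor algebra is the free analogue of \cite[Example~3.2]{SSV10}, and a reduction to tensor algebras is also part of the proof in \cite{ScVo14}. The sum above is the Boolean moment-cumulant formula of Speicher \& Woroudi \cite{SpWo97}, whose positivity is familiar from operator models \cite{BeNi08,Ans09}. For additive convolutions, related uses of Boolean cumulants occur in work on the Bercovici--Pata bijection \cite{BePa99,BeNi08,JeLi20}. All three lemmas are proved in full below.

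\section{Dual semigroups and tensor algebras}\label{sec:dual}

Algebras are complex and associative, and need not have a unit. As a vector space, the free product of algebras is
\begin{equation}\label{eq:normal}
A_1\sqcup\dots\sqcup A_n=\bigoplus_{r\geq1}\ \bigoplus_{i_1\neq i_2,\,\dots,\,i_{r-1}\neq i_r}A_{i_1}\otimes\dots\otimes A_{i_r}.
\end{equation}
The tensor algebra $T(V)=\bigoplus_{r\geq1}V^{\otimes r}$ is spanned by the nonempty \emph{words} $v_1\cdots v_r$ with \emph{letters} $v_i\in V$, and $T(V)\sqcup T(W)=T(V\oplus W)$. An involution on $V$ makes $T(V)$ a $*$-algebra, with $(v_1\cdots v_r)^*=v_r^*\cdots v_1^*$.

An \emph{$m$-faced algebra} is an algebra with a given decomposition $A=A^1\sqcup\dots\sqcup A^m$ into subalgebras, its \emph{faces}. In an \emph{$m$-faced $*$-algebra}, the faces are $*$-subalgebras. A homomorphism is \emph{$m$-faced} if it maps each face into the corresponding face. The faces of $A\sqcup B$ are the algebras $A^k\sqcup B^k$.

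\begin{definition}
A \emph{$*$-$m$-faced dual semigroup} is a pair $(B,\Lambda)$, where $B$ is an $m$-faced $*$-algebra and $\Lambda\colon B\to B\sqcup B$ is an $m$-faced $*$-homomorphism with
\begin{equation}\label{eq:dual}
(\Lambda\sqcup\id)\Lambda=(\id\sqcup\Lambda)\Lambda,\qquad(\id\sqcup0)\Lambda=\id=(0\sqcup\id)\Lambda.
\end{equation}
Here $0$ is the map $B\to\{0\}$. We fix $m$ and just say \emph{dual semigroup}.
\end{definition}

\begin{lemma}\label{lem:cover}
For every dual semigroup $(B,\Lambda)$ there are a dual semigroup $(F,\Lambda_F)$, whose underlying $*$-algebra is a tensor algebra $T(V)$, and a surjective $m$-faced $*$-homomorphism $q\colon F\to B$ such that $(q\sqcup q)\Lambda_F=\Lambda q$.
\end{lemma}

\begin{proof}
As $\Lambda$ respects the faces, we can treat each face separately and take the free product of the results. So let $m=1$. Let $V$ be $B$ regarded as a vector space with involution, let $F=T(V)$, and let $q$ multiply the letters of a word in $B$.

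The algebra $F^{\sqcup n}=T(V^{\oplus n})$ is spanned by words whose letters come from $V$ and carry one of the colours $1,\dots,n$. Let $W_n$ be the span of the \emph{alternating} words, those in which neighbouring letters have different colours. By \eqref{eq:normal},
\[
q^{\sqcup n}\colon W_n\to B^{\sqcup n}\quad\text{is a $*$-preserving linear bijection.}
\]
For $v\in V$, define $\Lambda_F(v)\in W_2$ as the preimage of $\Lambda(qv)$. This extends to a $*$-homomorphism $\Lambda_F\colon F\to F\sqcup F$ with $(q\sqcup q)\Lambda_F=\Lambda q$.

It suffices to check \eqref{eq:dual} for $\Lambda_F$ on $v\in V$. The map $\Lambda_F\sqcup\id$ replaces each letter of colour $1$ by a combination of nonempty alternating words in the colours $1,2$, and gives the other letters colour $3$. Hence it maps $W_2$ into $W_3$, and by symmetry so does $\id\sqcup\Lambda_F$. Thus $(\Lambda_F\sqcup\id)\Lambda_F(v)$ and $(\id\sqcup\Lambda_F)\Lambda_F(v)$ lie in $W_3$. Their images under $q^{\sqcup3}$ agree by \eqref{eq:dual} for $\Lambda$, so they are equal. Likewise, $(\id\sqcup0)\Lambda_F(v)$ and $(0\sqcup\id)\Lambda_F(v)$ lie in $W_1=V$ and have image $qv$, so both equal $v$.
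\end{proof}

\section{Universal products and convolution exponentials}\label{sec:exp}

We write $A'^d$ for the space of linear maps $A\to\mathbb C^d$. Limits in $A'^d$ are pointwise.

\begin{definition}
An \emph{$m$-$d$-universal product} assigns to all $m$-faced algebras $A_1,A_2$ and all $\varphi_i\in A_i'^{\,d}$ an element $\varphi_1\odot\varphi_2\in(A_1\sqcup A_2)'^d$. The operation $\odot$ must be associative, have the functional on $\{0\}$ as a unit, and satisfy
\[
(\varphi_1\circ j_1)\odot(\varphi_2\circ j_2)=(\varphi_1\odot\varphi_2)\circ(j_1\sqcup j_2)
\]
for $m$-faced homomorphisms $j_1,j_2$. The associated \emph{convolution} on a dual semigroup $(B,\Lambda)$ is $\varphi\star\chi:=(\varphi\odot\chi)\circ\Lambda$.
\end{definition}

These axioms and \eqref{eq:dual} make $(B'^d,\star)$ a monoid with neutral element $0$. If $\Lambda_n\colon B\to B^{\sqcup n}$ is the iterated comultiplication and $q$ is as in Lemma~\ref{lem:cover}, they also give
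\begin{equation}\label{eq:powers}
\varphi^{\star n}=\varphi^{\odot n}\circ\Lambda_n,\qquad(\varphi\circ q)^{\star n}=\varphi^{\star n}\circ q.
\end{equation}

A \emph{coordinate} on $A'^d$ is a function which sends $\varphi$ to the $k$th component of $\varphi(a)$, for fixed $k$ and $a\in A$. A \emph{polynomial} is an element of the unital algebra $\mathcal P(A)$ of functions generated by the coordinates. The definition of the exponential rests on the following fact \cite[Theorem~4.2]{MaSc17}: for fixed $c\in A_1\sqcup A_2$, each component of $(\varphi_1\odot\varphi_2)(c)$, as a function of $(\varphi_1,\varphi_2)$, belongs to $\mathcal P(A_1)\otimes\mathcal P(A_2)$. So for every $f\in\mathcal P(B)$ there are $g_j,h_j\in\mathcal P(B)$ with
\begin{equation}\label{eq:poly}
f(\varphi\star\chi)=\sum_{j=1}^Ng_j(\varphi)h_j(\chi)\qquad\text{for all }\varphi,\chi\in B'^d.
\end{equation}

\begin{definition}\label{def:exp}
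For $\psi\in B'^d$, let $X_\psi$ be the linear operator on $\mathcal P(B)$ given by $(X_\psi f)(\varphi)=\frac{\mathrm d}{\mathrm dt}f(\varphi\star t\psi)\big|_{t=0}$. The \emph{convolution exponential} $\exp_\odot(\psi)\in B'^d$ is defined by
\[
f\bigl(\exp_\odot(\psi)\bigr)=\sum_{r=0}^\infty\frac{(X_\psi^rf)(0)}{r!}\qquad\text{for all coordinates }f.
\]
\end{definition}

Convergence of the series will be seen in the proof of Lemma~\ref{lem:euler}.

\begin{remark}
This is the exponential of \cite[Corollary~4.6]{Ger21} in different notation. The bialgebra $S(B^{\oplus d})$ used there is $\mathcal P(B)$, with $\Delta f=\sum_jg_j\otimes h_j$ and $\delta f=f(0)$. The functional exponentiated there is $\mathcal D(\psi)f=\frac{\mathrm d}{\mathrm dt}f(t\psi)\big|_{t=0}$. Since $X_\psi=(\id\otimes\mathcal D(\psi))\Delta$, we have $\mathcal D(\psi)^{*r}f=(X_\psi^rf)(0)$, so the two series agree term by term.
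\end{remark}

The next proof uses translates of a polynomial, just as one does to linearize an affine algebraic group.

\begin{lemma}[{cf.\ \cite[Lemma~3.2]{ScVo14}}]\label{lem:euler}
Let $B$ be a dual semigroup and $\psi,\omega_t\in B'^d$ for $t>0$. If $\omega_t(b)=t\psi(b)+O(t^2)$ as $t\to0$ for each $b\in B$, then $\omega_{1/n}^{\star n}\to\exp_\odot(\psi)$.
\end{lemma}

\begin{proof}
The translations $(R_\chi g)(\varphi):=g(\varphi\star\chi)$ satisfy $R_0=\id$ and $R_\chi R_{\chi'}=R_{\chi\star\chi'}$. Fix a coordinate $f$ and put $E:=\operatorname{span}\{R_\chi f:\chi\in B'^d\}$. This space contains $f$, is invariant under translations, and is finite dimensional by \eqref{eq:poly}. For $g\in E$ and $\varphi\in B'^d$, the function $\chi\mapsto g(\varphi\star\chi)$ is a polynomial, whence
\[
(R_{\omega_t}g)(\varphi)=g(\varphi\star t\psi)+O(t^2)=g(\varphi)+t(X_\psi g)(\varphi)+O(t^2).
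\]
A finite dimensional space of functions is closed under pointwise limits, and its dual is spanned by point evaluations. So $X_\psi E\subset E$, and $R_{\omega_t}=\id+tX_\psi+O(t^2)$ as matrices on $E$. Therefore
\[
f(\omega_{1/n}^{\star n})=\bigl(R_{\omega_{1/n}}^{\,n}f\bigr)(0)\longrightarrow\bigl(e^{X_\psi|_E}f\bigr)(0)=f\bigl(\exp_\odot(\psi)\bigr).\qedhere
\]
\end{proof}

\section{Positivity}\label{sec:pos}

For a $*$-algebra $A$, let $\unitization A=\mathbb C1\oplus A$ be its unitization.

\begin{definition}
A linear functional $\varphi\colon A\to\mathbb C$ is
\begin{itemize}
\item a \emph{restricted state} if, extended by $\varphi(1):=1$, it satisfies $\varphi(a^*a)\geq0$ for all $a\in\unitization A$,
\item a \emph{restricted generating functional} if $\varphi(a^*)=\overline{\varphi(a)}$ and $\varphi(a^*a)\geq0$ for all $a\in A$.
\end{itemize}
For elements of $A'^d$, both terms are understood componentwise.
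\end{definition}

Both properties are preserved by pointwise limits and by composition with $*$-homomorphisms.

\begin{definition}[\cite{Ger21}]
An $m$-$d$-universal product $\odot$ is called
\begin{itemize}
\item \emph{positive} if $\varphi_1\odot\varphi_2$ is a restricted state whenever $\varphi_1,\varphi_2$ are restricted states on $m$-faced $*$-algebras,
\item \emph{half positive} if all powers $\varphi^{\odot n}$ of every such restricted state $\varphi$ are restricted states,
\item \emph{Schoenberg} if, on every dual semigroup, $\exp_\odot$ maps restricted generating functionals to restricted states.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:states}
For every restricted generating functional $\psi\in T(V)'^d$ there are restricted states $\omega_t\in T(V)'^d$, $t>0$, with $\omega_t(a)=t\psi(a)+O(t^2)$ for each $a\in T(V)$.
\end{lemma}

\begin{proof}
We may assume $d=1$. Put $\omega_t(1):=1$ and $h(1):=0$. For a nonempty word $w$, put
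\[
\omega_t(w):=\sum_{w=w_1\cdots w_r}t^r\,\psi(w_1)\cdots\psi(w_r),\qquad h(w):=\sum_{w=w'w''}\omega_t(w'')\,w'.
\]
The first sum runs over all ways to cut $w$ into $r\geq1$ nonempty consecutive pieces. In the second sum, $w'$ is nonempty and $w''$ may be the empty word $1$. Both expressions are multilinear in the letters, so they define linear maps $\omega_t\colon\unitization T(V)\to\mathbb C$ and $h\colon\unitization T(V)\to T(V)$. Clearly $\omega_t=t\psi+O(t^2)$ on $T(V)$, and $\omega_t$ is hermitian because $\psi$ is.

Let $u,w$ be words. When $u^*w$ is cut into pieces, either no piece meets both $u^*$ and $w$, or exactly one does. In the first case, $u^*$ and $w$ are cut independently. In the second case, that piece is $(u')^*w'$, where $u=u'u''$ and $w=w'w''$ with $u',w'$ nonempty, and the remainders $(u'')^*$ and $w''$ are cut independently. Adding the two contributions gives
\begin{equation}\label{eq:key}
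\omega_t(u^*w)=\overline{\omega_t(u)}\,\omega_t(w)+t\,\psi\bigl(h(u)^*h(w)\bigr).
\end{equation}
By sesquilinearity, \eqref{eq:key} holds for all $u,w\in\unitization T(V)$. For $u=w$, both terms on the right are nonnegative.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.9]{Ger21}}]\label{thm:main}
Every positive $m$-$d$-universal product is half positive, and every half positive one is Schoenberg.
\end{theorem}

\begin{proof}
The first claim follows by induction on the number of factors. Let $\odot$ be half positive, and let $\psi$ be a restricted generating functional on a dual semigroup $B$. Take $q\colon F\to B$ from Lemma~\ref{lem:cover}. Lemma~\ref{lem:states} provides restricted states $\omega_t=t\,\psi\circ q+O(t^2)$ on $F$. By Lemma~\ref{lem:euler} and \eqref{eq:powers},
\[
\exp_\odot(\psi)\circ q
=\lim_{n\to\infty}\bigl(\tfrac1n\psi\bigr)^{\star n}\circ q
=\lim_{n\to\infty}\bigl(\tfrac1n\psi\circ q\bigr)^{\star n}
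=\exp_\odot(\psi\circ q)
=\lim_{n\to\infty}\omega_{1/n}^{\star n}.
\]
Each $\omega_{1/n}^{\star n}=\omega_{1/n}^{\odot n}\circ(\Lambda_F)_n$ is a restricted state by half positivity. Hence $\exp_\odot(\psi)\circ q$ is a restricted state. Since $q$ is a surjective $*$-homomorphism, $\exp_\odot(\psi)$ is one too.
\end{proof}

\begin{observation}
For half positive $\odot$, the correspondence in its usual form follows: $\psi$ is a restricted generating functional if and only if $\exp_\odot(t\psi)$ is a restricted state for every $t>0$. For one direction, apply the theorem to $t\psi$. For the other, note that positive multiples of restricted states are restricted generating functionals, and that $\psi=\lim_{t\to0}t^{-1}\exp_\odot(t\psi)$ by Definition~\ref{def:exp}.
\end{observation}

\begin{example}
Let $m=d=1$, $V=\mathbb Cx$ with $x=x^*$, and $\psi(x^k)=\delta_{k,2}$. The functional $\omega_t$ of Lemma~\ref{lem:states} gives the moments of a fair coin with values $\pm\sqrt t$. If $\Lambda(x)$ is the sum of the two copies of $x$, then $\omega_{1/n}^{\star n}\to\exp_\odot(\psi)$ is the de~Moivre--Laplace theorem for $\odot$. The proof above is thus an approximation by random walks.
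\end{example}

\section{Outlook: the reverse implications}\label{sec:reverse}

Gerhold asks in \cite[Problem~5.10]{Ger21} about reversing the implications of Theorem~\ref{thm:main}. The first can be reversed and the second cannot. To see this, we use the universal product $\otimes$ whose components are the tensor products of the unital extensions, composed with the canonical map $A_1\sqcup A_2\to\unitization A_1\otimes\unitization A_2$. It is positive because tensor products of states are states.

\begin{observation}
Every half positive product $\odot$ is positive. Indeed, let $\varphi_i$ be restricted states on $A_i$, let $\iota_i\colon A_i\to A_1\sqcup A_2$ be the inclusions, and put $\varphi:=\varphi_1\otimes\varphi_2$. Then $\varphi\circ\iota_i=\varphi_i$, so $\varphi_1\odot\varphi_2=(\varphi\odot\varphi)\circ(\iota_1\sqcup\iota_2)$ is a restricted state.
\end{observation}

\begin{example}
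The rescaled tensor product $\varphi_1\odot\varphi_2:=\frac12\bigl((2\varphi_1)\otimes(2\varphi_2)\bigr)$ is an $m$-$d$-universal product; for $m=d=1$ it is among the examples listed in \cite{MaSc17}. Lemma~\ref{lem:euler} gives $\exp_\odot(\psi)=\frac12\exp_\otimes(2\psi)$. The restricted states form a convex set containing $0$, so Theorem~\ref{thm:main} for $\otimes$ shows that $\odot$ is Schoenberg.

Now let $A=A^1=\mathbb Cp$ for a projection $p$, the other faces being zero, and let $\varphi(p)=(1,\dots,1)$. Then $\varphi$ is a restricted state. If $p_1,p_2$ are the copies of $p$ in $A\sqcup A$, every component of $(\varphi\odot\varphi)\bigl((p_1-p_2)^2\bigr)$ equals $1+1-2-2<0$. So $\odot$ is not half positive.
\end{example}

We leave open whether the non-positive products derived from c-bifreeness, which are the subject of the same problem in \cite{Ger21}, are Schoenberg.

\end{document}
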